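# Timed parity games as stopping games: a short proof of the linear reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Henzinger and Prabhu proved that a concurrent timed parity game with receptive strategies reduces to a finite turn-based parity game. The finite game has two more priorities, and its size is linear in the number of clock regions. We give a short direct proof. In our finite game each player either fires an action or passes, and time advances by one region when both pass. Correctness follows from one lemma about runs and one strategy translation for each player. The bound on the number of vertices improves by a factor of 32, and priorities may depend on regions as well as locations.

## 1. Introduction

### Known results

De Alfaro, Faella, Henzinger, Majumdar and Stoelinga [2] introduced timed games in which both players propose a delay and an action, the faster proposal is executed, and no player can win by stopping time. They solved these games by a fixpoint computation on regions. Henzinger and Prabhu [8] related their winning condition to receptive strategies.

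Chatterjee, Henzinger and Prabhu reduced these games to finite turn-based parity games, first using pairs of regions [4] and then with linear size [5]. The linear reduction, with the running time it yields, is the main theorem of [5]. Its proof has five stages:

1. Derive memoryless region strategies for both players from the μ-calculus characterization in [2].
2. Introduce a second notion of blame and prove it equivalent to the first.
3. Show, by a six-case simulation, that player 1 needs only delays spanning at most three regions.
4. Show the same for player 2, by analysing the controllable-predecessor operator.
5. Build two successive finite games and compare their fixpoint iterations.

I know of no other proof of the linear bound. Main, Randour and Sproston [9] cite the reduction from [5]. Geeraerts, Herbreteau, Raskin and Reynouard [7] give a zone-based algorithm for a modified semantics, again using restricted strategies and a modified notion of blame.

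### What is new

We prove the theorem without any of these five stages. The difficulty in [5] comes from cutting long delays into short ones *inside the timed game*, which creates new rounds for which player 1 is blamed.

We cut delays only in the finite game, where passing carries no blame. A positional strategy there determines in advance the first region in which it will fire, so a whole sequence of passes translates back into a single timed move. Timed strategies are never restricted, and the definition of blame is never changed.

Correctness uses one outside theorem: from every vertex of a finite parity game, one of the players has a positional winning strategy [6, 10]. For the running time we use, as [5] does, Schewe's algorithm [11]. It solves a parity game with $n$ vertices, $m$ edges and $c$ priorities in time $O(m\,n^{c/3+1/2})$.

Several ingredients are borrowed. Regions are due to Alur and Dill [1], and controller synthesis on a time-abstract quotient graph appears, for example, in [12]. The global clock and the register holding the largest priority since the last tick come from [2]. Our regions treat the global clock as in [7, 9]. Lemma 1 is from [8], and we include its proof. The contribution is the game of Section 4 and its correctness proof in Section 5.

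## 2. The model and the theorem

We use the model of [5]. A *timed automaton game* $\mathcal T$ has finite sets $L$ of locations and $C$ of clocks, and disjoint finite action sets $A_1,A_2$. Each location has an invariant. Each edge has a source, an action, a guard, a set of clocks to reset, and a target. Edges with the same source have distinct actions. Guards and invariants are Boolean combinations of comparisons of a clock with a natural number.

Each player $i$ also has an idle action $\bot_i$. We regard it as a self-loop at every location, with guard *true* and no reset. Put $B_i=A_i\cup\{\bot_i\}$.

**Moves.** A *state* is a pair $s=(l,\kappa)$ whose clock valuation $\kappa$ satisfies the invariant of $l$. Write $s+\Delta=(l,\kappa+\Delta)$. An action $a$ is *enabled* at $s$ if it labels an edge from $l$ whose guard holds and whose result, written $s\cdot a$, is a state.

A *move* of player $i$ at $s$ is a pair $(\Delta,a)\in\mathbb R_{\ge0}\times B_i$ such that $s+\Delta'$ is a state for all $\Delta'\in[0,\Delta]$ and $a$ is enabled at $s+\Delta$. It leads to $(s+\Delta)\cdot a$. Instead of proposing a move, player 1 may *relinquish* the round (the action $\bot_*$ of [5]). We count this as proposing the delay $\infty$.

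**Runs.** In each round both players make a proposal, and the one with the smaller delay is executed. In a tie either may be executed. A player is *blamed* for the round if that player's delay is minimal and that player's move leads to the next state. So every round blames at least one player.

A *run* records the states $s_0,s_1,\dots$ and all proposals. Let $t_n$ be the time elapsed in the first $n$ rounds. The run is *divergent* if $t_n\to\infty$, and *convergent* otherwise. Given a priority function $\Omega$ from states to $\{0,\dots,d-1\}$, the run is *even* if $\limsup_n\Omega(s_n)$ is even.

**Winning.** A strategy maps finite prefixes of runs to proposals. A strategy of player $i$ is *receptive* if every run that follows it, from any state, is divergent or blames player $i$ only finitely often. The game is *well-formed* if both players have receptive strategies.

Let $\mathrm{Win}$ be the set of states $s$ for which player 1 has a receptive strategy such that, against every receptive strategy of player 2, all runs from $s$ are even.

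**Parameters.** Let $c_x$ be the largest constant compared with clock $x$, or $1$ if there is none. Let $\rho\le |L|\,|C|!\,4^{|C|}\prod_x(c_x+1)$ be the number of Alur–Dill regions of pairs $(l,\kappa)$. Let $\|\mathcal T\|$ be the total length of the guards and invariants. Put

$$K=d\,(|C|+1)\,\rho,\qquad \alpha=\sum_{i=1}^2\min\{|A_i|+1,\ |L|\,2^{|C|}\}.$$

As in [5], storing a region and performing an elementary operation on it have unit cost.

> **Theorem.** Let $\mathcal T$ be well-formed, and let $\Omega$ be constant on Alur–Dill regions. In time $O(K\|\mathcal T\|)$ one can build a turn-based parity game $G$ with at most $8K$ vertices, $2K(\alpha+4)$ edges and $d+2$ priorities. Each state $s$ has a vertex $v_s$, depending only on its region, such that
> $$s\in\mathrm{Win}\iff\text{player 1 wins } G \text{ from } v_s .$$
> Consequently, $\mathrm{Win}$ can be computed in time
> $$O\Big(K\|\mathcal T\|+\alpha\,(8K)^{\frac{d+2}{3}+\frac32}\Big).$$

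The theorem of [5] has $256K$ in place of $8K$, has $O(\alpha K)$ edges, and assumes that $\Omega$ depends only on the location. As there, any other parity game solver, such as the quasi-polynomial one of [3], can be applied to $G$.

## 3. Preliminaries

### Receptiveness

Call a run *good* if it is divergent and even, or if it is convergent and blames player 1 only finitely often.

**Lemma 1** ([8]). *A state $s$ is in $\mathrm{Win}$ if and only if player 1 has a strategy all of whose runs from $s$ are good.*

*Proof.* Given such a strategy, change it to relinquish on all histories that do not start at $s$. It is then receptive. Against a receptive opponent every run diverges, because some player is blamed infinitely often. The runs from $s$ are good, so they are even.

Conversely, let $\pi_1$ witness $s\in\mathrm{Win}$, and let $r$ be a run from $s$ that follows $\pi_1$. If $r$ converges, it is good because $\pi_1$ is receptive. Suppose $r$ diverges. Let $\pi_2$ play as in $r$ while the history is a prefix of $r$. As soon as it is not, $\pi_2$ starts a fixed receptive strategy from the current state. Every run following $\pi_2$ either equals $r$ or has a suffix following that receptive strategy. Hence $\pi_2$ is receptive, and so $r$ is even. ∎

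### Regions with elapsed time

Add the elapsed time $t$ as a clock that is never reset or tested. In a triple $(l,\kappa,t)$, the *active* clocks are $t$ and all $x\in C$ with $\kappa(x)\le c_x$. From now on, a *region* is a class of triples that agree on:

- the location and the set of active clocks;
- the integer parts of the active clocks other than $t$;
- which active clocks are integers, and the order of the fractional parts of the active clocks.

There are at most $2(|C|+1)\rho$ regions. Indeed, the fractional part of $t$ has at most $2|C|+2$ positions relative to $0$ and the other fractional parts.

A region is *legal* if it satisfies its location's invariant. We use three standard facts.

**(R1)** Invariants, enabledness and $\Omega$ are constant on each region. An action $a$ enabled in $R$ maps $R$ into a single region $R\cdot a$.

**(R2)** Each region $R$ has a next region $R^+$, with the following property. Put $R_0=R$ and $R_{k+1}=R_k^+$. For each $(s,t)\in R$, the half-line $[0,\infty)$ splits into nonempty intervals $I_0<I_1<\cdots$ such that $(s+\Delta,t+\Delta)\in R_k$ for all $\Delta\in I_k$.

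**(R3)** If $\Delta\in I_k$, then elapsed time is an integer in exactly $\lfloor t+\Delta\rfloor-\lfloor t\rfloor$ of the terms $R_1,\dots,R_k$.

Fact (R1) is immediate from the definition. For (R2), suppose first that some active clocks are integers. Then the region is left at once: these clocks acquire the smallest positive fractional part, except that those at their bound $c_x$ become inactive. Otherwise the region lasts until the active clocks with the largest fractional part reach an integer. In both cases the new region depends only on the old one. Changes occur only at instants when a clock is an integer, so there are finitely many in bounded time. Finally, each integer value of elapsed time occupies its own one-point interval, which gives (R3).

We call $k$ the *index* of the delays in $I_k$, and give the delay $\infty$ the index $\infty$. Thus a pair $(\Delta,a)$ of index $k$ is a move exactly when $R_0,\dots,R_k$ are legal and $a$ is enabled in $R_k$.

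## 4. The finite game

A *cell* is a pair $q=(R,p)$, where $R$ is a legal region and $p\in\{0,\dots,d-1\}$ is the *register*. For $a$ enabled in $R$, put

$$q\cdot a=\big(R\cdot a,\ \max\{p,\Omega(R\cdot a)\}\big).$$

Say that $q$ *ticks* if $R^+$ is legal and $t$ is an integer in $R^+$. Put

$$q^+=\begin{cases} q&\text{if } R^+\text{ is not legal},\\ (R^+,0)&\text{if } q\text{ ticks},\\ (R^+,p)&\text{otherwise.}\end{cases}$$

The game $G$ has four vertices for each cell $q=(R,p)$.

| vertex | owner | priority | successors |
|---|---|---|---|
| $\mathsf{ask}_2(q)$ | 2 | $0$ | $\mathsf{ask}_1(q)$, and $\mathsf{ask}_2(q\cdot a)$ for each enabled $a\in B_2$ |
| $\mathsf{ask}_1(q)$ | 1 | $0$ | $\mathsf{wait}(q)$ and $\mathsf{act}(q)$ |
| $\mathsf{act}(q)$ | 1 | $1$ | $\mathsf{ask}_2(q\cdot a)$ for each enabled $a\in B_1$ |
| $\mathsf{wait}(q)$ | 1 | $p+2$ if $q$ ticks, else $0$ | $\mathsf{ask}_2(q^+)$ |

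In words, player 2 either *fires* an action at $q$ or *passes*. If he passes, player 1 fires or passes. If both pass, the play moves to $q^+$. A *tick* is a visit to $\mathsf{wait}(q)$ for a cell $q$ that ticks.

Every vertex has a successor, since $\bot_1$ is always enabled. Player 1 wins a play if the largest priority seen infinitely often is even. For a state $s$, let $v_s=\mathsf{ask}_2(R,0)$, where $R$ is the region of $(s,0)$.

**Size and running time.** There are at most $2K$ cells, hence at most $8K$ vertices. The priorities lie in $\{0,\dots,d+1\}$. Given $q$, the cell $q\cdot a$ depends only on the target and the reset set of the edge, so each cell contributes at most $\alpha+4$ edges.

To build $G$, tabulate the legal regions and then scan the guards once per cell. This takes time $O(K\|\mathcal T\|)$. Schewe's algorithm then gives the stated running time. It remains to prove the equivalence in the theorem.

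## 5. Correctness

### From runs to plays

Suppose the current state and time $(s,t)$ lie in the region of a cell $q$. Write $q_0=q$ and $q_{j+1}=q_j^+$. The *segment* of a move $(\Delta,a)$ of index $k$ is the following path from $\mathsf{ask}_2(q)$:

> Both players pass at $q_0,\dots,q_{k-1}$. Then the owner of $a$ fires $a$ at $q_k$. If the owner is player 1, player 2 first passes at $q_k$.

By (R1) and (R2), this is a path of $G$. It ends at $\mathsf{ask}_2(q_k\cdot a)$, and the region of $q_k\cdot a$ contains the state and time reached by the move.

Now take a run from $s$, and choose in each round one blamed player, called the *mover*. There is a choice only when both players are blamed. Concatenating the segments of the movers' moves gives an infinite play from $v_s$, called the *trace*. Finite prefixes of runs have finite traces, defined in the same way.

**Lemma 2.** *If the run is divergent, player 1 wins the trace exactly when the run is even. If the run is convergent, she wins the trace exactly when she is the mover finitely often.*

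*Proof.* By (R3), the first $n$ segments contain exactly $\lfloor t_n\rfloor$ ticks.

If the run converges, there are finitely many ticks. After them only priorities $0$ and $1$ occur, and $1$ occurs once for each round in which player 1 is the mover.

If the run diverges, there are infinitely many ticks, and they are exactly the visits with priority at least $2$. The firings feed the values $\Omega(s_1),\Omega(s_2),\dots$ into the register, in this order. The ticks cut this sequence into finite, possibly empty, blocks. Each tick has priority $2$ plus the maximum of the block it ends, where $\max\emptyset=0$. So the largest priority seen infinitely often is $2+\limsup_n\Omega(s_n)$. ∎

### From positional strategies to moves

Let $\sigma_i$ be a positional strategy of player $i$ in $G$. At each cell it either passes or fires an action. If several actions give the edge it chooses, fix one of them.

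Given the current cell $q$, let $k_i$ be the least $k$ such that $\sigma_i$ fires at $q_k$, and let $a_i$ be the action it fires there. Put $k_i=\infty$ if there is no such $k$. Then:

$$\text{if } k_i<\infty,\text{ the pair }(\Delta,a_i)\text{ is a move for every }\Delta\in I_{k_i}.\tag{$*$}$$

Indeed, if $R_{j+1}$ is the first illegal region, then $q_j=q_{j+1}=\cdots$, so a finite $k_i$ is at most $j$. Hence $R_0,\dots,R_{k_i}$ are legal. The cell $q_{k_i}$ therefore has region $R_{k_i}$, and $a_i$ is enabled there.

### If player 1 wins $G$ from $v_s$, then $s\in\mathrm{Win}$

Let $\sigma_1$ be a positional strategy winning from $v_s$. In the timed game, player 1 computes the trace of the history, counting herself as the mover whenever she is blamed. Suppose this trace ends at $\mathsf{ask}_2(q)$. If $k_1=\infty$, she relinquishes. Otherwise she proposes $(\Delta_1,a_1)$ with any $\Delta_1\in I_{k_1}$, which is a move by $(*)$.

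The next segment follows $\sigma_1$:

- If she is the mover, she passes at $q_0,\dots,q_{k_1-1}$ and fires $a_1$ at $q_{k_1}$, as $\sigma_1$ prescribes.
- If player 2 is the mover, his delay is at most hers, so its index $k$ is at most $k_1$. In his segment she is asked only at $q_0,\dots,q_{k-1}$. There she passes, as $\sigma_1$ prescribes.

So the trace of every resulting run from $s$ follows $\sigma_1$, and player 1 wins it. She is the mover exactly when she is blamed, so the run is good by Lemma 2. By Lemma 1, $s\in\mathrm{Win}$.

### If player 1 does not win $G$ from $v_s$, then $s\notin\mathrm{Win}$

By positional determinacy, player 2 has a positional strategy $\sigma_2$ winning from $v_s$. Let $\pi_1$ be any timed strategy of player 1. We build, round by round, a run from $s$ that follows $\pi_1$, with movers chosen so that its trace follows $\sigma_2$.

Suppose the trace built so far ends at $\mathsf{ask}_2(q)$. Then $k_2<\infty$. Otherwise, letting both players pass forever would extend the trace to a play that follows $\sigma_2$. The next tick, if any, would set the register to $0$ for good. Eventually only priorities $0$ and $2$ would occur, and player 1 would win, a contradiction.

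Let $\pi_1$ propose the delay $\Delta_1$, of index $k\le\infty$. Using $(*)$, let player 2 propose $(\Delta_2,a_2)$, with $\Delta_2\in I_{k_2}$ chosen as follows.

- If $k<k_2$, take any $\Delta_2\in I_{k_2}$. Then $\Delta_1<\Delta_2$, and player 1 is the mover. In her segment player 2 passes at $q_0,\dots,q_k$, as $\sigma_2$ prescribes.
- If $k\ge k_2$, take $\Delta_2\le\Delta_1$ (when $k=k_2$, take $\Delta_2=\Delta_1$). Execute player 2's move and make him the mover. In his segment he passes at $q_0,\dots,q_{k_2-1}$ and fires $a_2$ at $q_{k_2}$, as $\sigma_2$ prescribes.

The whole trace follows $\sigma_2$, so player 1 loses it. By Lemma 2, either the run is divergent and not even, or it is convergent and player 1 is the mover, and hence blamed, infinitely often. In both cases the run is not good. Since $\pi_1$ was arbitrary, Lemma 1 gives $s\notin\mathrm{Win}$.

This completes the proof of the theorem. ∎

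## 6. Limit-robust strategies

The same proof gives the limit-robust result of [5] without enlarging the game. In this variant player 1 either relinquishes or proposes an action $a$ and an interval $[\beta,\beta']$ with $\beta<\beta'$. The pair $(\Delta,a)$ must be a move for every $\Delta$ in the interval. Her actual delay is chosen nondeterministically from the interval and recorded in the run. Receptiveness and the winning set $\mathrm{Win}^{\mathrm{rob}}$ are defined as before.

Call a region *open* if no active clock is an integer in it. Obtain $G^{\mathrm{rob}}$ from $G$ by deleting the edge $\mathsf{ask}_1(q)\to\mathsf{act}(q)$ whenever the region of $q$ is not open.

**Corollary.** *A state $s$ is in $\mathrm{Win}^{\mathrm{rob}}$ if and only if player 1 wins $G^{\mathrm{rob}}$ from $v_s$. Hence the bounds of the theorem also hold for $\mathrm{Win}^{\mathrm{rob}}$.*

*Proof.* Lemmas 1 and 2 hold with the same proofs. The interval $I_k$ has positive length if $R_k$ is open, and is a single point otherwise.

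In the first translation, $\sigma_1$ fires only in open regions. So player 1 can propose a closed subinterval of $I_{k_1}$ of positive length, and the argument applies to every delay in it.

In the second translation, a proposed interval cannot be covered by the countably many one-point intervals $I_k$. Choose $\Delta_1$ in it so that the corresponding region is open. Every segment is then a path of $G^{\mathrm{rob}}$, and the argument is unchanged. ∎

The corresponding bound in [5] has $512K$ in place of $8K$. That paper also treats a fixed amount of jitter, by a separate transformation of the automaton, which we do not revisit.
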